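\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Non ultracontractive heat kernel bounds without Nash inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolley, Guillin and Wang obtained weighted Gaussian bounds on the heat kernel of
$\Delta-\nabla U\cdot\nabla$ on $\rr^d$ from weighted Nash inequalities and Davies'
perturbation method. We give a short proof of their theorem which uses neither tool.
After conjugation the kernel lies below the Euclidean one, and its additional decay
comes from a Hardy inequality and one linear differential inequality. The argument
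needs no upper bound on $|\nabla U|$ and no lower bound on the Hessian of $U$, and it
gives the best possible power of time.
\end{abstract}

\maketitle

A nonnegative potential can only decrease the heat kernel: if $q\geq 0$, then the kernel
$k_t$ of the semigroup generated by $\Delta-q$ on $\rr^d$ satisfies
\begin{equation}\label{gauss}
0\leq k_t(x,y)\leq g_t(x-y),\qquad g_t(z)=(4\pi t)^{-d/2}\,e^{-|z|^2/(4t)}.
\end{equation}
This classical fact also applies to the diffusion operator
$L=\Delta-\nabla U\cdot\nabla$, which is symmetric for $d\mu=e^{-U}dx$. Indeed the ground
state transform $f\mapsto e^{-U/2}f$ (see \cite[Chap.~4]{davies}) turns $L$ into
$\Delta-q_U$, where
\[
q_U=\frac14|\nabla U|^2-\frac12\Delta U .
\]
When $q_U$ is bounded from below, the density $p_t(x,y)$ of $P_t=e^{tL}$ with respect to
$\mu$ is therefore at most $C e^{U(x)/2}e^{U(y)/2}g_t(x-y)$ for $t\leq1$.

The weight $e^{U/2}$ is never in $L^2(\mu)$, and spectral applications call for a smaller
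one. On-diagonal bounds with such weights were derived from weighted super-Poincar\'e
and Nash inequalities by F.-Y.~Wang \cite{wang02} and by D.~Bakry, F.~Bolley, I.~Gentil
and P.~Maheux \cite{bbgm}. Then F.~Bolley, A.~Guillin and X.~Wang \cite[Th.~5]{bgw} showed
that, for a confining drift, one can divide $e^{U/2}$ by any power of
$\jb{x}=(1+|x|^2)^{1/2}$ and keep almost all of the Gaussian factor. They first build a
weighted super-Poincar\'e inequality from a Lyapunov function and the Nash inequality on
balls. They then follow E.~B.~Davies' method \cite{davies87}, which here involves a
weighted $L^1$ estimate for an exponentially perturbed semigroup, a nonlinear
differential inequality, a duality argument and an optimisation over the perturbation.

\smallskip

For Schr\"odinger operators, improvements of \eqref{gauss} are well known when $q$ is
large \emph{pointwise}: see A.~Sikora \cite{sikora}, X.~Chen and J.~Wang \cite{chenwang},
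and especially M.~Baraniewicz and K.~Kaleta \cite{bk}, who obtain a nearly optimal
Gaussian times one decaying factor in each variable by a short argument on Brownian
exit times. These results do not give the theorem of \cite{bgw}, under whose hypotheses
$q_U$ need not tend to infinity (Example~\ref{ex}). For potentials in reverse H\"older
classes, K.~Kurata \cite{kurata} and A.~Raich and M.~Tinker \cite{rt} obtain additional
decay from a lower bound on the \emph{quadratic form}, of Fefferman--Phong type. That
route goes through Moser's local estimate and an iteration of Caccioppoli inequalities.

\bigskip

This note proves the theorem of \cite{bgw} from the following observation. By
\eqref{gauss}, the function $k_s(\cdot,x)$ is very small on the ball $|z|\leq|x|/2$. So a
lower bound on the quadratic form by a weight which is large outside this ball forces
its $L^2$ norm to decay exponentially in $s$, at a rate which grows with $|x|$, up to a
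very small error. Nothing more than Gronwall's lemma is needed to exploit this.

\bigskip

For a continuous $q\geq0$ on $\rr^d$, the operator $-\Delta+q$ is essentially
self-adjoint on $C_c^\infty$ in $L^2(dx)$, see \cite[Th.~X.28]{rs}. We let $H$ be its
closure. The observation above takes the following form.

\begin{proposition}\label{prop}
Let $q\geq0$ be continuous, and suppose that for some $a,\kappa>0$
\begin{equation}\label{form}
\int v\,Hv\,dz\;\geq\; a\int |z|^{\kappa}\,v^2\,dz,\qquad v\in C_c^\infty(\rr^d).
\end{equation}
Let $b=2^{-\kappa-1}a$ and $\rho_t(x)=e^{-bt|x|^\kappa}+e^{-|x|^2/(8t)}$. Then, for all
$t,\varepsilon>0$, the operator $e^{-tH}$ has a kernel $k_t$ such that, almost everywhere,
\begin{equation}\label{kbound}
k_t(x,y)\leq(\pi t)^{-d/2}\,\big(\rho_t(x)\rho_t(y)\big)^{\theta}\,
e^{-\frac{|x-y|^2}{4(1+\varepsilon)t}},\qquad
\theta=\frac{\varepsilon}{2(1+\varepsilon)} .
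\end{equation}
\end{proposition}

Now let $U$ be a $C^2$ function on $\rr^d$ with $\int e^{-U}dx=1$, and let
$(P_t)_{t\geq0}$ be the symmetric Markov semigroup on $L^2(\mu)$ whose generator is given
by $L$ on $C^2_c$. We write $\beta_+=\max\{\beta,0\}$.

\begin{theorem}\label{thm}
Suppose that $\sup\,(\Delta U-|\nabla U|^2/2)<+\infty$ and that, for some $c>0$ and
$\alpha>1$,
\begin{equation}\label{drift}
\nabla U(x)\cdot x\geq\frac1c\,|x|^\alpha-c,\qquad x\in\rr^d .
\end{equation}
Then $P_t$ has a kernel density $p_t$ with respect to $\mu$ for every $t>0$. Given
$\beta\in\rr$ and $\varepsilon>0$, there is a constant $C$ such that
\begin{equation}\label{main}
p_t(x,y)\leq\frac{C}{t^{p}}\,
\frac{e^{U(x)/2}\,e^{U(y)/2}}{\jb{x}^{\beta}\jb{y}^{\beta}}\,
e^{-\frac{|x-y|^2}{4(1+\varepsilon)t}},\qquad
p=\frac d2+\frac{\beta_+}{\alpha-1},
\end{equation}
for all $t\in(0,1]$ and almost all $(x,y)$.
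\end{theorem}

\begin{remark}
In \cite[Th.~5]{bgw} it is also assumed that the Hessian of $U$ is bounded from below
and that $|\nabla U(x)|\leq c\max\{1,|x|^\delta\}$ for some $\delta>0$. The conclusion
there is \eqref{main} with the exponent
\[
\frac{2\beta_++d\max\{\delta,\alpha-1\}}{2(\alpha-1)}\;\geq\;p .
\]
Since $t\leq1$, Theorem~\ref{thm} contains that statement. The exponent $p$ cannot be
lowered, see Remark~\ref{sharp}.
\end{remark}

\begin{example}\label{ex}
Let $d=1$, and let $\chi:\rr\to[0,1]$ be a continuous function which vanishes on
$(-\infty,0]$, equals $1$ at the positive integers and satisfies
$\int s^3\chi(s)\,ds<+\infty$. Define $U$, up to normalisation, by
\[
\frac12U'(x)=x-\int_x^{+\infty}s^2\chi(s)\,ds .
\]
Then $U$ is convex and $U'(x)-2x$ is bounded. Moreover $q_U\geq-1$ for $x\leq0$, and
$q_U(x)=x^2(1-\chi(x))+O(1)$ for $x\geq0$. So all the hypotheses of \cite[Th.~5]{bgw} hold,
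with $\alpha=2$ and $\delta=1$, although $q_U$ is bounded along the positive integers.
This is why Proposition~\ref{prop} is stated for quadratic forms.
\end{example}

\bigskip

We now give the two proofs, followed by two remarks.

\bigskip

\noindent
{\bf Proof of Proposition \ref{prop}.}
Step 1 recalls the classical proof of \eqref{gauss}. Step 2 is the main one. As in
J.~Nash's work \cite{nash} we differentiate the $L^2$ norm of the kernel, but the
inequality we obtain is linear. The geometric mean in step 3 is a standard device, used
in \cite{rt} for instance.

\medskip

{\bf 1. Gaussian domination.}
The operators $-\Delta$ and $q$ are nonnegative and their sum is essentially
self-adjoint, so Trotter's formula \cite[Th.~VIII.31]{rs} gives
$e^{-tH}f=\lim_n(e^{t\Delta/n}e^{-tq/n})^nf$ in $L^2(dx)$. As $0\leq e^{-tq/n}\leq1$,
\begin{equation}\label{dom}
0\leq e^{-tH}f\leq g_t*f\qquad\text{for } 0\leq f\in L^2(dx).
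\end{equation}
In particular $e^{-tH}$ is bounded from $L^1$ to $L^\infty$, and any such operator has a
bounded measurable kernel $k_t$ (see \cite[Sect.~1.2]{bgl}). By self-adjointness and
\eqref{dom}, we may modify $k_t$ on a null set so that it is symmetric and satisfies
\eqref{gauss} everywhere.

\medskip

{\bf 2. Decay of the $L^2$ norm.}
Fix $t>0$ and $x\in\rr^d$, and for $t/4\leq s\leq t/2$ let
\[
u_s=e^{-(s-t/4)H}\,k_{t/4}(\cdot,x),\qquad m(s)=\int u_s^2\,dz .
\]
By step 1, $0\leq u_s(z)\leq g_s(z-x)\leq(\pi t)^{-d/2}e^{-|z-x|^2/(2t)}$ and
$\int u_s\,dz\leq1$. Hence
\[
m(t/4)\leq(\pi t)^{-d/2}\qquad\text{and}\qquad
\int_{|z|\leq|x|/2}u_s^2\,dz\leq T:=(\pi t)^{-d/2}e^{-|x|^2/(8t)} .
\]
Since $C_c^\infty$ is a core for $H$, Fatou's lemma extends \eqref{form} to the domain of
$H$, which contains $u_s$ for $s>t/4$ by the spectral theorem. So, with
$\lambda=a(|x|/2)^\kappa$,
\[
m'(s)=-2\int u_s\,Hu_s\,dz\leq-2\lambda\int_{|z|>|x|/2}u_s^2\,dz
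\leq-2\lambda\,\big(m(s)-T\big).
\]
The continuous function $e^{2\lambda s}(m(s)-T)$ is thus nonincreasing on $[t/4,t/2]$,
and
\begin{equation}\label{L2}
m(t/2)\leq e^{-\lambda t/2}\,m(t/4)+T\leq(\pi t)^{-d/2}\rho_t(x).
\end{equation}

\medskip

{\bf 3. Conclusion.}
By the semigroup property, $u_{t/2}(z)=\int k_{t/4}(z,w)\,k_{t/4}(w,x)\,dw$ equals
$k_{t/2}(z,x)$ for almost all $(z,x)$. So \eqref{L2} and the Cauchy--Schwarz inequality
give
\[
k_t(x,y)=\int k_{t/2}(z,x)\,k_{t/2}(z,y)\,dz
\leq(\pi t)^{-d/2}\big(\rho_t(x)\rho_t(y)\big)^{1/2}
\]
almost everywhere. Raise this bound to the power $\varepsilon/(1+\varepsilon)$ and
\eqref{gauss} to the power $1/(1+\varepsilon)$. Their product gives \eqref{kbound}.
\hfill$\Box$

\bigskip

\noindent
{\bf Proof of Theorem \ref{thm}.}
We apply Proposition~\ref{prop} with $\kappa=2\alpha-2$, $a=1/(8c^2)$ and $q=q_U+M$ for a
large constant $M$. Step 1 is the usual proof of Hardy inequalities by expanding a
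square. For $X=\nabla\log W$ it is the basic lemma of the Lyapunov method
\cite{bbcg,cgww}, and our $X$ corresponds to a Lyapunov function $W$ of the type used in
\cite{bgw}.

\medskip

{\bf 1. A Hardy inequality.}
For $f\in C_c^2$ and a smooth vector field $X$, an integration by parts gives
\[
0\leq\int|\nabla f-fX|^2\,d\mu=\int|\nabla f|^2\,d\mu-\int\phi\,f^2\,d\mu,
\qquad\phi=X\cdot\nabla U-|X|^2-\dv X .
\]
Take $X(x)=\jb{x}^{\alpha-2}x/(2c)$. As $|x|\to+\infty$ we have, using \eqref{drift},
\[
X\cdot\nabla U\geq\frac{1+o(1)}{2c^2}\,|x|^\kappa,\qquad
|X|^2=\frac{1+o(1)}{4c^2}\,|x|^\kappa,\qquad
\dv X=O(|x|^{\alpha-2})=o(|x|^\kappa).
\]
Since $\phi$ is continuous, there is $M\geq0$ such that $\phi(x)+M\geq a|x|^\kappa$ on
$\rr^d$. Hence
\begin{equation}\label{hardy}
\int\big(|\nabla f|^2+Mf^2\big)\,d\mu\geq a\int|x|^\kappa f^2\,d\mu .
\end{equation}
By hypothesis $q_U$ is bounded from below, so we may increase $M$ to have
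$q:=q_U+M\geq0$.

\medskip

{\bf 2. Conjugation.}
The map $v\mapsto f=e^{U/2}v$ is unitary from $L^2(dx)$ onto $L^2(\mu)$. If
$v\in C_c^\infty$, then $f\in C_c^2$ and direct differentiation gives
$Hv=e^{-U/2}(M-L)f$. So \eqref{hardy} is exactly \eqref{form}. Moreover $H$ is the only
self-adjoint extension of its restriction to $C_c^\infty$, so
$P_tf=e^{Mt}e^{U/2}e^{-tH}(e^{-U/2}f)$ on $L^2(\mu)$. Thus, for all $t>0$, the operator
$P_t$ has the density
\begin{equation}\label{conj}
p_t(x,y)=e^{Mt}\,e^{U(x)/2}\,e^{U(y)/2}\,k_t(x,y)
\end{equation}
with respect to $\mu$, where $k_t$ satisfies \eqref{kbound}.

\medskip

{\bf 3. Conclusion.}
Let $t\leq1$ and $N=\beta_+/\theta$. The functions $\jb{w}^Ne^{-b|w|^\kappa}$ and
$\jb{w}^Ne^{-|w|^2/8}$ are bounded on $\rr^d$, and
$\jb{t^{1/\kappa}x}\geq t^{1/\kappa}\jb{x}$. Hence
\[
\rho_t(x)\leq C\jb{t^{1/\kappa}x}^{-N}+C\jb{x}^{-N}\leq 2C\,t^{-N/\kappa}\jb{x}^{-N},
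\]
so that $\rho_t(x)^\theta\leq(2C)^\theta\,t^{-\beta_+/\kappa}\jb{x}^{-\beta}$. Inserting
this in \eqref{kbound} and \eqref{conj} gives \eqref{main}, since
$d/2+2\beta_+/\kappa=p$.
\hfill$\Box$

\bigskip

\begin{remark}\label{sharp}
The exponent $p$ is optimal for all $d$, $\alpha$ and $\beta$. Take $U=\jb{x}^\alpha$ up
to an additive constant, so that $q\leq C\jb{x}^\kappa$. For $t\leq1$, let $v\geq0$ be a
fixed smooth bump function, rescaled to a ball of radius $\sqrt t$ and normalised in
$L^2(dx)$. We centre the ball at distance $t^{-1/\kappa}$ from the origin if $\beta>0$,
and at the origin otherwise. Then $\int v\,Hv\,dx\leq C/t$ and
$(\int v\,dx)^2\leq Ct^{d/2}$. If \eqref{main} holds with an exponent $p'$, then Jensen's
inequality for the spectral measure of $v$ and \eqref{conj} give
\[
e^{-C}\leq\int v\,e^{-tH}v\,dx\leq C'\,t^{-p'}\,t^{2\beta_+/\kappa}\,t^{d/2}
=C'\,t^{p-p'} .
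\]
Letting $t$ go to $0$ shows that $p'\geq p$.
\end{remark}

\begin{remark}
Under the hypotheses of Theorem~\ref{thm}, the weighted super-Poincar\'e inequality on
which \cite{bgw} relies becomes a consequence of the kernel bound. Indeed
$1\leq s\lambda+e^{-s\lambda}$ for $\lambda\geq0$, so the spectral theorem and
\eqref{main} give
\[
\int f^2d\mu\leq s\int|\nabla f|^2d\mu+\int f\,P_sf\,d\mu
\leq s\int|\nabla f|^2d\mu
+\frac{C}{s^p}\Big(\int|f|\,\frac{e^{U/2}}{\jb{x}^{\beta}}\,d\mu\Big)^2
\]
for $f\in C_c^2$ and $0<s\leq1$. Inequalities of this kind are also proved in \cite{bgw}
for $\alpha\leq1$ and with no assumption on $\Delta U$. Those are separate results, which
we neither use nor reprove.
\end{remark}

\end{document}
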